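\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\begin{document}

\title{Vector-valued Macdonald Polynomials and a Noncommutative Constant Term Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Macdonald's constant term identity is the image, in the trivial representation, of an identity in the affine Hecke algebra. In that identity the parameter $t$ in each factor of the Macdonald--Cherednik kernel is replaced by a conjugate of the square of a generator, and an explicit product in the Bernstein elements is inserted in the middle. The new kernel represents the inner product of the Macdonald polynomials with values in a module of the Hecke algebra, for every reduced root system. On symmetric polynomials it gives a positive matrix weight on the torus and a complete orthogonal system of vector-valued eigenfunctions of the Ruijsenaars Hamiltonians, with explicit norms. A parallel argument determines Dunkl's matrix weight for the vector-valued Jack polynomials, including the normalizing constant which he left open.
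\end{abstract}

\section{Introduction}

The relativistic Calogero--Sutherland model of Ruijsenaars \cite{R87} for $N$ particles on a circle has the Hamiltonian $\psi_0D\psi_0^{-1}$, up to a change of phase, where
\[
Df(x)=\sum_{i=1}^{N}\prod_{j\neq i}\frac{tx_i-x_j}{x_i-x_j}\,f(\ldots,qx_i,\ldots),\qquad
\psi_0=\prod_{i<j}\Bigl(\frac{x_j}{x_i}\Bigr)^{\kappa/2}\frac{(x_i/x_j;q)_\infty}{(tx_i/x_j;q)_\infty},
\]
$t=q^\kappa$ and $(z;q)_\infty=\prod_{m\geq0}(1-q^mz)$. Its wavefunctions are Macdonald polynomials times the base state $\psi_0$. For an arbitrary root system their normalization rests on the constant term identity conjectured by Macdonald \cite{M82} and proved by Cherednik \cite{C95},
\begin{equation}
\CT\prod_{\beta}\frac{1-e^\beta}{1-te^\beta}
=\prod_{\alpha>0}\frac{(qt^{h(\alpha)};q)_\infty^2}{(qt^{h(\alpha)+1};q)_\infty(qt^{h(\alpha)-1};q)_\infty}.
\label{mac}
\end{equation}
Here $\beta$ runs over the positive affine roots and $h(\alpha)$ is the height of $\alpha^\vee$.

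In the limit $q\to1$ there is a vector-valued theory for the symmetric group. Griffeth \cite{G10} introduced Jack polynomials with values in an irreducible module. Dunkl \cite{D16,D17a} proved that they are orthogonal for a matrix weight on the torus, and in \cite{D17b} he used a factor of this weight as a base state for new wavefunctions. The weight involves a constant matrix obtained from an existence theorem, and its normalization was left open even for the two-dimensional representation of $\mathcal S_4$. For $q\neq1$ the vector-valued polynomials were constructed by Dunkl and Luque \cite{DL12}, and Dunkl \cite{D18} found an algebraic inner product for them. We know of no earlier weight function for these polynomials.

This paper gives the weight in closed form for all reduced root systems. The main result (Theorem \ref{main}) contains the identity
\begin{equation}
\CT\Biggl(\;\overrightarrow{\prod_{\beta}}\frac{1-e^\beta}{1-J_\beta e^\beta}\;
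\prod_{\alpha>0}\frac{(qtY^{\alpha^\vee};q)_\infty(qt^{-1}Y^{\alpha^\vee};q)_\infty}{(qY^{\alpha^\vee};q)_\infty^2}\;
\overleftarrow{\prod_{\beta'}}\frac{1-e^{\beta'}}{1-J^{\flat}_{\beta'}e^{\beta'}}\Biggr)=1
\label{ncmac}
\end{equation}
in the affine Hecke algebra. The outer products run over the positive affine roots with negative and with positive linear part respectively. The elements $J_\beta$, $J^\flat_{\beta'}$ are conjugates of squares of generators, and the $Y^{\alpha^\vee}$ are Bernstein elements. In the trivial representation (\ref{ncmac}) becomes (\ref{mac}). In other representations the kernel supplies the matrix weight, the base state and the norms.

The construction draws on earlier ideas. The $R$-matrices and their relation to Macdonald's operators are due to Cherednik \cite{C92} and Kato \cite{K94}. The outer products in (\ref{ncmac}) are asymptotically free solutions of quantum Knizhnik--Zamolodchikov equations, as in \cite{FR92,MS10}, and the three-part shape recalls the universal $R$-matrix of a quantum affine algebra \cite{TK92}. The middle factor is found by letting the degree tend to infinity in a norm recursion. This is the idea of Szeg\H{o}'s theorem (see \cite{HL58}), and it is familiar in the scalar theory. Related modules of the double affine Hecke algebra are studied in \cite{SSV22}, and non-abelian eigenfunctions at $q=1$ arise in conformal field theory \cite{EPSS12}.

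Section \ref{ops} recalls the Hecke algebras and their intertwining operators. Section \ref{kernel} constructs the kernel and proves the constant term identity. Section \ref{forms} treats the Hermitian form and the nonsymmetric polynomials. In Section \ref{symm} the symmetric polynomials are constructed and the form is written as an integral with a positive weight. Section \ref{wave} contains the wavefunctions, their norms and their completeness. It ends with the closed formula for Dunkl's weight and the constant in his example.

\section{\label{ops}The Hecke algebras and associated operators}

Let $R$ be a reduced irreducible root system spanning a Euclidean space $\fa$, with simple roots $\alpha_1,\ldots,\alpha_n$, highest root $\tilde\alpha$, Weyl group $W$ and longest element $w_0$. The root, weight and coweight lattices are $Q$, $P$ and $P^\vee$. The nonnegative integer combinations of simple roots form $Q_+$, and the dominant weights form $P_+$. For $\xi\in\fa$ put $\xi_\alpha:=(\xi,\alpha^\vee)$.

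Vectors are also regarded as linear functions on $\fa$. The \textit{affine roots} are the functions $\alpha+m$ with $\alpha\in R$, $m\in\mathbb Z$. The simple ones are $a_0=1-\tilde\alpha$ and $a_j=\alpha_j$. They are positive on the alcove $\cA$ which they bound, and their reflections are $s_0,\ldots,s_n$. Translation by $\eta$ is denoted $[\eta]$. The group $\widetilde W=W\ltimes P^\vee$ acts on affine functions, and hence on the exponentials $e^{\nu+m}=q^me^\nu$, $\nu\in P$. Thus $[\eta]e^\nu=q^{-(\nu,\eta)}e^\nu$. We adjoin $q^{\pm1/d}$ to the scalars, where $d(P,P^\vee)\subset\mathbb Z$.

Fix nonzero numbers $t_\alpha^{1/2}$, constant on $W$-orbits, with $t_\alpha\neq1$. Set $\delta_\alpha=t_\alpha^{1/2}-t_\alpha^{-1/2}$ and
\begin{gather*}
b_\alpha(z)=\frac{\delta_\alpha}{1-z},\qquad
c_\alpha(z)=t_\alpha^{1/2}-b_\alpha(z)=t_\alpha^{-1/2}\,\frac{1-t_\alpha z}{1-z},\\
u_\alpha(z)=c_\alpha(z)c_\alpha(z^{-1})=\frac{(1-t_\alpha z)(1-t_\alpha^{-1}z)}{(1-z)^2}.
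\end{gather*}
The functions $\alpha+m$ and $\alpha^\vee+m$ carry the parameter of $\alpha$, and a subscript $j$ refers to the $j$-th simple one.

The \textit{affine Hecke algebra} $H$ has the basis $T_w$, $w\in\widetilde W$. The relations are $T_wT_{w'}=T_{ww'}$ when the lengths add, and $T_j-T_j^{-1}=\delta_j$ for $T_j=T_{s_j}$. The commuting Bernstein elements $Y^\eta$, $\eta\in P^\vee$, are determined by $Y^\eta=T_{[\eta]}$ for dominant $\eta$. Together with the subalgebra $H_W$ generated by $T_1,\ldots,T_n$ they generate $H$.

The \textit{double affine Hecke algebra} $\HH$ has the basis $X^\nu T_w$, $\nu\in P$, over $\mathbb C[q^{\pm1/d}]$. Here $X^{\nu+m}=q^mX^\nu$, and for each Laurent polynomial $g$ in $X$ and each $\pi$ of length zero
\begin{equation}
T_jg-(s_jg)T_j=b_j(X^{a_j})(g-s_jg),\qquad T_\pi g=(\pi g)T_\pi.
\label{bern}
\end{equation}
We identify $\sum X^\nu h_\nu\in\HH$ with the $H$-valued Laurent polynomial $\sum h_\nu e^\nu$.

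There is a dual description. Let $W'=W\ltimes P$, with the length function and Bruhat order of the alcove $\cA'$ on which $a_j'=-\alpha_j^\vee$ and $a_0'=1+\vartheta$ are positive, $\vartheta$ being the highest coroot. Put $Y^{\eta+m}=q^mY^\eta$, so that $W'$ acts on functions of $Y$. We use Cherednik's duality theorem and the standard properties of intertwiners in the following form (see \cite[Chs.~2--5]{M03} and \cite[Ch.~3]{C05}).

\begin{enumerate}
\item The algebra $H_W$ and the $X^\nu$ generate the Hecke algebra of $W'$. Its standard basis $T'_w$ satisfies $T'_w=T_w$ for $w\in W$, and $T'_{[\mu]}=X^{-\mu}$ for $\mu\in P_+$. The products $T'_wY^\eta$ form a basis of $\HH$. The relations (\ref{bern}), with $T',Y,a'_j$ in place of $T,X,a_j$, give a second presentation of $\HH$.

\item Let $\mathcal F$ be the field of rational functions of $q^{1/d}$ and $Y$. Then $\HH$ embeds in an algebra $\bigoplus_{w\in W'}S_w\mathcal F$. Here $S_j=T'_j-b_j(Y^{a'_j})$, $S_\pi=T'_\pi$, and $S_w$ is the product of these along any reduced word. Moreover $S_wg=(wg)S_w$ for $g\in\mathcal F$, and $S_j^2=u_j(Y^{a'_j})$. Consequently $S_wS_{w'}\in S_{ww'}\mathcal F$. The elements $T_j-b_j(X^{a_j})$ likewise satisfy the braid relations.

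\item If $\mu\in P_+$ then $[\mu]$ is the unique shortest element of $[\mu]W$, and its length is $\sum_{\alpha>0}\mu_\alpha$. For $w<[\mu]$ the element $T'_w$ lies in the sum of the spaces $X^{\nu-\mu}H_W$ with $\nu\in Q_+\setminus\{0\}$.
\end{enumerate}

Let $\cW$ be the set of shortest representatives of the cosets $wW$ in $W'$. Thus $w\in\cW$ if and only if $w^{-1}\cA'$ lies in the antidominant chamber. For such $w$ let $I'(w)$ be the set of functions $\alpha^\vee+m$ which are positive on $\cA'$ and negative on $w^{-1}\cA'$. They all have $\alpha>0$ and $m\geq1$. For $w=[\mu]$, $\mu\in P_+$, they are the ones with $1\leq m\leq\mu_\alpha$. Moving the functions of $Y$ to the right along a reduced word gives
\begin{equation}
S_w=T'_w+\sum_{w'<w}T'_{w'}\,g_{w,w'},\qquad
S_{w^{-1}}S_w=\cN_w:=\prod_{\alpha^\vee+m\in I'(w)}u_\alpha(q^mY^{\alpha^\vee}),
\label{Sw}
\end{equation}
where each $g_{w,w'}$ is a polynomial in the elements $b_\alpha(q^mY^{\alpha^\vee})$ with $\alpha>0$, $m\geq1$.

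\begin{definition}
Let $\varphi$ be the projection of $\bigoplus_{w\in W'}S_w\mathcal F$ onto the subalgebra $\bigoplus_{w\in W}S_w\mathcal F=H_W\mathcal F$ along the other summands. Its values are expanded as Laurent series in $q^{1/d}$ with coefficients in $H_W\mathbb C(Y)$.
\end{definition}

The subalgebra $H_W\mathcal F$ contains $H$. The map $\varphi$ commutes with left and right multiplication by this subalgebra, and $\varphi(1)=1$.

\section{\label{kernel}The noncommutative analogue of the kernel}

Put $z_j=e^{a_j}$ and $\cR=H[[z_0,\ldots,z_n]]$. An element of $\cR$ can be written $F=\sum_{\nu\in Q}F_\nu e^\nu$ with $F_\nu\in H[[q]]$, and its \textit{constant term} is $\CT F:=F_0$. Throughout, $wF$ denotes the action of $w$ on the exponentials only. Define
\[
r_j(z):=T_j-b_j(z)=\frac{T_j^{-1}-zT_j}{1-z},\qquad\text{so that}\quad r_j(z)r_j(z^{-1})=u_j(z).
\]
By (\ref{bern}), left multiplication by $T_j-b_j(X^{a_j})$ acts on $H$-valued functions as $r_j(z_j)s_j$.

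Let $w=s_{i_1}\cdots s_{i_l}\pi$ be a reduced word in $\widetilde W$. The roots $\beta_k=s_{i_1}\cdots s_{i_{k-1}}a_{i_k}$ form the set $I(w)$ of positive affine roots which are negative on $w\cA$. By the braid relations the product $r_{i_1}(e^{\beta_1})\cdots r_{i_l}(e^{\beta_l})$ does not depend on the word. Since $r_j(z)^{-1}=r_j(z^{-1})/u_j(z)$, the same is true of
\[
A_w:=r_{i_1}(e^{\beta_1})^{-1}\cdots r_{i_l}(e^{\beta_l})^{-1}\,T_{i_l}^{-1}\cdots T_{i_1}^{-1}
=\frac{1-e^{\beta_1}}{1-J_1e^{\beta_1}}\cdots\frac{1-e^{\beta_l}}{1-J_le^{\beta_l}},
\]
where $J_k=T_{i_1}\cdots T_{i_{k-1}}T_{i_k}^2T_{i_{k-1}}^{-1}\cdots T_{i_1}^{-1}$. Let $\flat$ be the linear anti-involution $T_w\mapsto T_{w^{-1}}$ of $H$, applied to coefficients, and put $B_w=A_w^\flat$.

For a Weyl chamber $C$ let $I(C)$ be the set of positive affine roots whose linear part is negative on $C$. Every finite subset of $I(C)$ lies in $I([\eta])\subset I(C)$ for some $\eta\in C\cap P^\vee$. If $I(w)\subset I(w')$ then the product for $A_{w'}$ can be arranged to begin with that for $A_w$. Hence $A_w$ and $B_w$ converge in $\cR$ as $I(w)$ exhausts $I(C)$. Denote the limits by $A_C$ and $B_C$. The subscripts $+$ and $-$ stand for the dominant and antidominant chambers.

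Let $\widetilde W$ act on chambers through its linear part. If $I(w)\subset I(C)$ then $I(C)$ is the disjoint union of $I(w)$ and $wI(w^{-1}C)$. Therefore
\begin{equation}
A_C=A_w\,T_w\,(wA_{w^{-1}C})\,T_w^{-1},\qquad
B_C=T_{w^{-1}}^{-1}\,(wB_{w^{-1}C})\,T_{w^{-1}}\,B_w.
\label{cocycle}
\end{equation}
Finally put
\begin{equation}
\cN:=\prod_{\alpha>0}\prod_{m\geq1}u_\alpha(q^mY^{\alpha^\vee})
=\prod_{\alpha>0}\frac{(qt_\alpha Y^{\alpha^\vee};q)_\infty(qt_\alpha^{-1}Y^{\alpha^\vee};q)_\infty}{(qY^{\alpha^\vee};q)_\infty^2}.
\label{N}
\end{equation}

\begin{theorem}
\label{main}Suppose $f\in\HH$. Then $\varphi(f)=\CT(A_+\,\cN\,B_-\,f)$. In particular
\[
\CT(A_+\,\cN\,B_-)=1\quad\text{in }H[[q]].
\]
\end{theorem}

For the proof introduce the formal series $K:=\sum_{\nu\in P}\varphi(X^{-\nu})e^\nu$. It satisfies $\varphi(f)=\CT(Kf)$, so the claim is that $K=A_+\cN B_-$. We show in turn that $K$ lies in $\cR$, that it has a factorization of this shape, and that the middle factor is $\cN$.

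\begin{lemma}
\label{cone}The series $K$ lies in $\cR$, and for $0\leq j\leq n$
\begin{equation}
(T_j^{-1}-z_jT_j)\,K=(s_jK)\,(T_j-z_jT_j^{-1}).
\label{refl}
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be a scalar Laurent polynomial and write $z=X^{a_j}$. Relation (\ref{bern}), applied to $(1-z)g$, gives
\[
T_j^{-1}g-T_jzg=(s_jg)T_j-z^{-1}(s_jg)T_j^{-1}
\]
in $\HH$. Apply $\varphi$ and use $\CT(K\,s_jg)=\CT((s_jK)g)$. This proves (\ref{refl}).

Write $K=\sum_\beta k_\beta e^\beta$, where $\beta$ runs over $P+d^{-1}\mathbb Z$ and $k_\beta\in H_W\mathbb C(Y)$. Because $\varphi(1)=1$, we have $k_0=1$ and $k_\beta=0$ for every other constant $\beta$. Suppose $\beta$ has linear part $\nu\neq0$. The linear parts of $a_0,\ldots,a_n$ span $\fa$, and a positive combination of them vanishes. So there is a $j$ such that $s_j\beta=\beta-ma_j$ with $m\geq1$. The coefficient of $e^\beta$ in (\ref{refl}) gives
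\[
T_j^{-1}k_\beta+k_{\beta-(m-1)a_j}T_j^{-1}=T_jk_{\beta-a_j}+k_{\beta-ma_j}T_j.
\]
This expresses $k_\beta$ through the $k_{\beta-ia_j}$, $1\leq i\leq m$, by left and right multiplications by elements of $H$. For $m\geq2$ this is clear. For $m=1$ one inverts the operator $k\mapsto T_j^{-1}k+kT_j^{-1}$. It is annihilated by a polynomial whose roots are the nonzero numbers $2t_j^{-1/2}$, $-2t_j^{1/2}$ and $-\delta_j$, so its inverse is a polynomial in it.

Repeat this reduction. The length of the linear part never increases, and the value of $\beta$ at a fixed point of $\cA$ drops at each step by at least a fixed amount. Only finitely many linear parts occur, and for each of them the exponents of $q$ in $K$ are bounded below. So after finitely many steps only terms with constant $\beta$ survive. Hence $k_\beta\in H$, and $k_\beta=0$ unless $\beta$ is a sum of simple affine roots.
\end{proof}

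\medskip
The reflection $s_j$ does not preserve $\cR$. It is an automorphism of the ring $\cR_j$ of power series in the $z_i$, $i\neq j$, with coefficients in $H[z_j^{\pm1}]$. Both $\cR$ and $\cR_j$ lie in the ring of such series with coefficients in $H((z_j))$, and mixed products are formed there.

\begin{lemma}
\label{exch}The series $U_j:=r_j(z_j)K$ lies in $\cR_j$, and $s_jU_j=Kr_j(z_j)$.
\end{lemma}

\begin{proof}
Let $F$ be the left side of (\ref{refl}). Then $F\in\cR$, and $s_jF=K(T_j-z_j^{-1}T_j^{-1})$ lies in $z_j^{-1}\cR$. So the powers of $z_j$ which accompany a given monomial in the other variables are bounded above and below. That is, $F\in\cR_j$. Next
\[
(T_j^{-1}-z_jT_j)(s_jF)=F\,(T_j-z_j^{-1}T_j^{-1}).
\]
At $z_j=1$ the series $F$ and $s_jF$ agree, and the equation becomes $-\delta_jF=\delta_jF$. Thus $F$ vanishes at $z_j=1$, and $U_j=F/(1-z_j)$ lies in $\cR_j$. Finally $s_jU_j=(s_jF)/(1-z_j^{-1})=Kr_j(z_j)$.
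\end{proof}

\begin{proposition}
\label{fact}For each chamber $C$ the series $Z_C:=A_C^{-1}KB_{-C}^{-1}$ lies in $H[[q]]$.
\end{proposition}

\begin{proof}
Fix $j$ and put $C'=s_jC$. Exactly one of $I(C)$ and $I(C')$ contains $a_j$, say the first. Then $a_j$ belongs to $I(-C')$ and not to $I(-C)$. The products $A_{C'}$ and $B_{-C}$ do not involve the root $a_j$, so they are units of $\cR_j$. By (\ref{cocycle})
\[
A_C^{-1}=T_j\,(s_jA_{C'})^{-1}r_j(z_j),\qquad
B_{-C'}^{-1}=r_j(z_j)\,(s_jB_{-C})^{-1}T_j.
\]
Lemma \ref{exch} now gives
\[
Z_C=T_j\,(s_jA_{C'})^{-1}\,U_j\,B_{-C}^{-1},\qquad
Z_{C'}=A_{C'}^{-1}\,(s_jU_j)\,(s_jB_{-C})^{-1}\,T_j.
\]
All factors on the right lie in $\cR_j$, and so $s_jZ_{C'}=T_j^{-1}Z_CT_j$.

Consider the set of exponents $\beta$ occurring in at least one of the series $Z_C$. We have shown that it is stable under $s_0,\ldots,s_n$, hence under translation by coroots. Its elements are nonnegative on $\cA$, since $Z_C\in\cR$. An affine function all of whose translates are nonnegative on $\cA$ is constant.
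\end{proof}

\medskip
\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{fact}, $K=A_+ZB_-$ with $Z\in H[[q]]$. Let $\mu\in P_+$. By (\ref{Sw}) and property 3 of Section \ref{ops},
\[
S_{[\mu]}=X^{-\mu}F,\qquad F=1+\sum_{\nu\in Q_+\setminus\{0\}}X^\nu h_\nu,
\]
a finite sum with $h_\nu\in H[[q]]$. Regard $F$ as an element of $\cR$. Then $(KF)_\nu=\varphi(X^{\mu-\nu}S_{[\mu]})$.

Suppose $\nu\in Q_+$ and $\mu-\nu$ is dominant. Then $X^{\mu-\nu}=(T'_{[\mu-\nu]})^{-1}$ is the sum of $S_{[\nu-\mu]}$ and terms $S_wg$, $g\in\mathcal F$, with $w$ shorter than $[\mu-\nu]$. Now $\varphi(S_wgS_{[\mu]})=0$ unless $w\in W[-\mu]$, and $[-\mu]$ is the unique shortest element of this coset. If $\nu\neq0$ then $[\mu-\nu]$ is shorter than $[\mu]$. Therefore
\[
(KF)_0=S_{[-\mu]}S_{[\mu]}=\cN_{[\mu]},\qquad (KF)_\nu=0\quad(\nu\in Q_+\setminus\{0\},\ \mu-\nu\in P_+).
\]
Apart from the term $1$, the series $B_-$ and $F$ involve only $e^\nu$, and $A_+^{-1}$ involves only $e^{-\nu}$, with $\nu\in Q_+\setminus\{0\}$. Hence
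\[
Z=\CT(ZB_-F)=\CT(A_+^{-1}KF)
=\cN_{[\mu]}+\sum_{\nu\in Q_+,\ \mu-\nu\notin P_+}(A_+^{-1})_{-\nu}(KF)_\nu.
\]
Here $(KF)_\nu\in H[[q]]$. Since $A_+^{-1}\in\cR$, the order in $q$ of $(A_+^{-1})_{-\nu}$ tends to infinity with $\nu\in Q_+$. Let every $\mu_{\alpha_j}$ tend to infinity. Then the sum tends to $0$ and $\cN_{[\mu]}$ tends to $\cN$ in $H[[q]]$. Thus $Z=\cN$.
\end{proof}

\begin{example}
For $R=A_1$ we have $q=z_0z_1$ and $Y^{\alpha^\vee}=T_0T_1$. The three factors begin
\[
A_+=1+\delta T_0z_0+\cdots,\qquad \cN=1-\delta^2qT_0T_1+\cdots,\qquad B_-=1+\delta T_1z_1+\cdots.
\]
The coefficient of $q$ in $\CT(A_+\cN B_-)$ is $\delta^2T_0T_1-\delta^2T_0T_1=0$. The order of the factors already matters here.
\end{example}

\section{\label{forms}Hermitian forms and nonsymmetric Macdonald polynomials}

From now on $0<t_\alpha^{1/2}<1$. The second presentation shows that $\HH$ has a conjugate-linear anti-involution $\ast$ which fixes $q^{1/d}$ and each $Y^\eta$ and sends $T'_w$ to $T'_{w^{-1}}$. It preserves $H$ and sends $S_w$ to $S_{w^{-1}}$, so it commutes with $\varphi$.

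Let $\iota$ be the automorphism of $H$ induced by the symmetry $-w_0$ of $\cA$. Then
\begin{equation}
(X^\nu)^\ast=T_{w_0}^{-1}X^{-w_0\nu}T_{w_0},\qquad
T_w^\ast=T_{w_0}^{-1}\,\iota(T_w^\flat)\,T_{w_0}.
\label{star}
\end{equation}
Indeed for dominant $\mu$ and $\eta$ the lengths add on both sides of $[-w_0\mu]w_0=w_0[-\mu]$ in $W'$ and of $w_0[\eta]=[w_0\eta]w_0$ in $\widetilde W$. This gives the first formula for $X^{-\mu}$ and the second for $Y^\eta$. The second also holds for $T_1,\ldots,T_n$, and the general case follows by multiplication.

\begin{definition}
A finite-dimensional $H$-module $V$ with an inner product $(\cdot,\cdot)$ is \textit{admissible} if $T_1,\ldots,T_n$ are self-adjoint and each $Y^\eta$ is positive-definite. Let $q_V$ be the least of the numbers $t_\alpha$ and $t_\alpha/y$, where $\alpha>0$ and $y$ is an eigenvalue of $Y^{\alpha^\vee}$ on $V$.
\end{definition}

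Inner products are linear in the first argument. Fix an admissible $V$ and a number $q$ with $0<q<q_V$. Write $t_\alpha=q^{\kappa_\alpha}$ and $V=\bigoplus V_\lambda$, where $Y^\eta$ acts on $V_\lambda$ by $q^{(\lambda,\eta)}$. The condition on $q$ says that
\begin{equation}
0<\kappa_\alpha<1,\qquad \lambda_\alpha>\kappa_\alpha-1\qquad(\alpha>0,\ V_\lambda\neq0).
\label{range}
\end{equation}

\begin{example}
The trivial module $T_j\mapsto t_j^{1/2}$, $T_\pi\mapsto1$ has the single weight $\rho=\frac12\sum_{\alpha>0}\kappa_\alpha\alpha$. For any $R$, the module induced from a weight $\lambda$ with $\kappa_\alpha<|\lambda_\alpha|<1-\kappa_\alpha$ for all $\alpha$ is admissible and satisfies (\ref{range}); the vectors $S_w\otimes1$, $w\in W$, form an orthogonal basis.

In type $A_{N-1}$ take the irreducible $H_W$-module of shape $\tau$ in orthogonal form, and let $Y$ act by the Jucys--Murphy elements, rescaled to have product $1$. The weights are $\kappa$ times the content vectors of the reverse standard tableaux, projected to sum zero. So (\ref{range}) holds for $0<\kappa<1/h_\tau$, where $h_\tau$ is the largest hook-length. Up to conventions this is the case treated in \cite{DL12,D18}.
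\end{example}

The space $\cP_V=\mathbb C[P]\otimes V$ of $V$-valued Laurent polynomials is the induced module $\HH\otimes_HV$ at the given value of $q$. We write $h\cdot f$ for this action, and $hf$ for the action of $h\in H$ on the values of $f$.

Let $\cO\subset H_W\mathcal F$ be the algebra generated by $H$, $q^{\pm1/d}$ and the $b_\alpha(q^mY^{\alpha^\vee})$ with $\alpha>0$, $m\geq1$. The Laurent series of an element of $\cO$ acts on $V$ by a rational function of $q^{1/d}$ with no pole for $0<q<q_V$. So $\cO$ acts on $V$, compatibly with $\ast$. The $T'_w$, $w\in\cW$, form a basis of $\HH$ as a right $H[q^{\pm1/d}]$-module. The triangular relations (\ref{Sw}) therefore show that $\varphi(\HH)\subset\cO$ and that $\cP_V=\bigoplus_{w\in\cW}S_w\cdot V$.

\begin{definition}
The \textit{nonsymmetric Macdonald polynomials} are $E_{w,v}:=S_w\cdot v$ for $w\in\cW$ and $v\in V_\lambda$. The Hermitian form on $\cP_V$ is
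\[
\langle h\cdot v,\,h'\cdot v'\rangle:=(\varphi(h'^\ast h)v,v')\qquad(h,h'\in\HH;\ v,v'\in V).
\]
\end{definition}

The form is well defined because $\varphi$ commutes with multiplication by $H$ on both sides. It satisfies $\langle h\cdot f,g\rangle=\langle f,h^\ast\cdot g\rangle$. The polynomial $E_{w,v}$ has weight $w\lambda$, that is, $Y^\eta\cdot E_{w,v}=q^{(w\lambda,\eta)}E_{w,v}$. By (\ref{Sw})
\begin{equation}
\langle E_{w,v},E_{w',v'}\rangle=\delta_{w,w'}\,(\cN_wv,v').
\label{Enorm}
\end{equation}
Since $u_\alpha(z)>0$ for $0<z<t_\alpha$, the operators $\cN_w$ and $\cN$ are positive-definite on $V$. Hence the form is positive-definite.

For $g\in\cP_V$ put $\tilde g:=T_{w_0}^{-1}(w_0g)$. Write $g=\sum X^\nu\cdot g_\nu$ and use (\ref{star}) to move $X^\nu$ across the form. This gives
\[
\langle f,g\rangle=\sum_\nu\bigl(T_{w_0}^{-1}\CT(Ke^{-w_0\nu}(T_{w_0}\cdot f)),\,g_\nu\bigr).
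\]
Combined with Theorem \ref{main} this is the following representation of the form.

\begin{theorem}
\label{nonsym}Suppose $f,g\in\cP_V$. Then, as power series in $q$,
\[
\langle f,g\rangle=\sum_{\nu\in P}\Bigl(\bigl(A_+\cN B_-(T_{w_0}\cdot f)\bigr)_\nu,\ \tilde g_\nu\Bigr).
\]
\end{theorem}

\section{\label{symm}Symmetric polynomials and the matrix weight}

A polynomial $f\in\cP_V$ is \textit{symmetric} if $T_j\cdot f=t_j^{1/2}f$ for $1\leq j\leq n$. This condition does not involve $q$. By (\ref{bern}) it is equivalent to
\begin{equation}
r_j(z_j)\,s_jf=c_j(z_j)f\qquad(1\leq j\leq n).
\label{symf}
\end{equation}
We shall use Macdonald's identity \cite{M72} for the Poincar\'e polynomial $W(t)$,
\begin{equation}
\sum_{w\in W}\prod_{\alpha>0}\frac{1-t_\alpha e^{w\alpha}}{1-e^{w\alpha}}=W(t).
\label{poin}
\end{equation}
Choose an orthonormal basis of each $V_\lambda$. A \textit{label} is a pair $(\mu,v)$ in which $\mu\in P_+$, $v$ is a basis vector of some $V_\lambda$, and $\xi:=\lambda+\mu$ is strictly dominant.

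\begin{proposition}
\label{Pmu}For each label there is a symmetric polynomial $P_{\mu,v}$ whose weights lie in $W\xi$ and whose component of weight $\xi$ is $E_{[\mu],v}$. These polynomials form an orthogonal basis of the symmetric polynomials, and
\[
\langle P_{\mu,v},P_{\mu,v}\rangle=W(t)\,(\cN_{[\mu]}v,v)\prod_{\alpha>0}\frac{1-q^{\xi_\alpha}}{1-t_\alpha q^{\xi_\alpha}}.
\]
\end{proposition}

\begin{proof}
Let $E\neq0$ be any polynomial of weight $\xi$, and write $\xi_j=\xi_{\alpha_j}$. For the $j$-th fundamental coweight $\eta$ we have $Y^\eta T_j-T_jY^{s_j\eta}=\delta_jY^\eta$. Apply this to $E$ and pair with $E$. If $\xi_j=0$, the left side gives zero and the right side does not. So $\xi_j\neq0$ for $1\leq j\leq n$. Consequently $S_j$ is defined on all of $\cP_V$. It is self-adjoint, it sends $E$ to a polynomial of weight $s_j\xi$, and $S_j^2\cdot E=c_j(q^{\xi_j})c_j(q^{-\xi_j})E$.

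A polynomial with weight components $f^{\xi}$ is symmetric if and only if $S_j\cdot f^{\xi}=c_j(q^{\xi_j})f^{s_j\xi}$ for all $j$ and $\xi$. The equations with $\xi_j<0$ follow from the others by applying $S_j$. In those with $\xi_j>0$ the coefficient is nonzero. So a symmetric polynomial is determined by its components of dominant weight. A dominant weight of $\cP_V$ is strictly dominant, and a polynomial $E$ of such a weight $\xi$ extends to the symmetric polynomial
\[
f=\sum_{w\in W}\ \prod_{\alpha>0,\,w\alpha<0}c_\alpha(q^{\xi_\alpha})^{-1}\,S_w\cdot E.
\]
The terms have different weights and so are orthogonal. By (\ref{poin})
\[
\frac{\langle f,f\rangle}{\langle E,E\rangle}
=\sum_{w\in W}\ \prod_{\alpha>0,\,w\alpha<0}\frac{c_\alpha(q^{-\xi_\alpha})}{c_\alpha(q^{\xi_\alpha})}
=W(t)\prod_{\alpha>0}\frac{1-q^{\xi_\alpha}}{1-t_\alpha q^{\xi_\alpha}}.
\]
Thus $E\mapsto f$ is a multiple of an isometry on each dominant weight space.

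It remains to find the $E_{w,v}$ of strictly dominant weight. Write $w=w_1[\mu]$ with $w_1\in W$, so that the weight is $w_1(\lambda+\mu)$. The alcove $w^{-1}\cA'=w_1^{-1}\cA'-\mu$ lies in the antidominant chamber. Hence $\mu\in P_+$, and $w_1\alpha_j>0$ whenever $\mu_j=0$. If $w_1(\lambda+\mu)$ is strictly dominant, it follows that $(\lambda+\mu)_j>0$ when $\mu_j=0$. The same inequality holds by (\ref{range}) when $\mu_j\geq1$. So $\lambda+\mu$ is strictly dominant and $w_1=1$. Formula (\ref{Enorm}) completes the proof.
\end{proof}

\medskip
Now regard $e^\nu$ as the function $\exp(\mathrm i(\nu,\theta))$ of $\theta\in\fa_{\mathbb C}$. The torus $\mathbb T=\fa/2\pi Q^\vee$, where $Q^\vee$ is the coroot lattice, has Haar probability measure $\mathrm dm$. The alcove $2\pi\cA$ is a fundamental domain for $W$ in $\mathbb T$.

Extend $\ast$ to series by $(e^\nu)^\ast=e^{-\nu}$, so that on $\mathbb T$ it is the pointwise adjoint. The series $A_+$ is unchanged when $\iota$ is applied to its coefficients and $-w_0$ to its exponents. So (\ref{star}) gives $A_+^\ast=T_{w_0}^{-1}(w_0B_+)T_{w_0}$, and by (\ref{cocycle})
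\begin{equation}
B_-=A_+^\ast\,B_{w_0}.
\label{BA}
\end{equation}

\begin{lemma}
\label{conv}Keep $V$ and the $t_\alpha$ fixed. For $q$ in a complex neighborhood of $[0,q_V)$ the series $A_+$, acting on $V$, converges near the closed polydisc $|e^{-\alpha_j}|\leq1$ $(1\leq j\leq n)$ and is holomorphic in $q$. Consequently, for $0<q<q_V$, the function $B_-$ is analytic on $\mathbb T$, invertible almost everywhere there, and meromorphic on $\fa_{\mathbb C}$.
\end{lemma}

\begin{proof}
The module $V$ is an orthogonal sum of irreducible ones, so assume it is irreducible. Then its weights lie in one $W$-orbit. We claim that for $0<q<q_V$ two weights $\lambda$ and $w\lambda$ with $w\lambda-\lambda\in Q$ are equal. The stabilizer of $\lambda$ in $W\ltimes Q$ is generated by reflections, so $w$ lies in the Weyl group of the subsystem $\{\alpha:\lambda_\alpha\in\mathbb Z\}$. By (\ref{range}) both weights are dominant for this subsystem, and the claim follows.

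For dominant $\eta$, formula (\ref{cocycle}) reads
\begin{equation}
A_+=A_{[\eta]}\,Y^\eta\,([\eta]A_+)\,Y^{-\eta}.
\label{qkz}
\end{equation}
This is a recursion for the coefficient of $e^{-\nu}$, $\nu\in Q_+\setminus\{0\}$. The block of that coefficient which maps $V_{\lambda'}$ to $V_\lambda$ is multiplied by $1-q^{(\nu+\lambda-\lambda',\eta)}$. By the claim, at any given $q$ this factor is nonzero for some dominant $\eta$. So each coefficient is a rational function of $q$, regular on $[0,q_V)$.

Fix a strictly dominant $\eta$ and a number $q_1<q_V$. The denominators of $A_{[\eta]}$ are $1-t_\alpha^{\pm1}q^me^{-\alpha}$ with $m\geq1$. So for $|q|\leq q_1$ it is holomorphic and bounded on a polydisc of some radius greater than $1$. Consider the bounded holomorphic functions on this polydisc which vanish to order $M$ at the origin. By the Schwarz lemma the operator on the right of (\ref{qkz}) has norm $O(q_1^M)$ on them, so it is a contraction for large $M$. The part of $A_+$ of degree at least $M$ is then given by a uniformly convergent Neumann series. This proves the first assertion.

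The rest follows from (\ref{BA}). The denominators $1-t_\alpha^{\pm1}e^\alpha$ of $B_{w_0}$ do not vanish on $\mathbb T$, the power series $\det B_-$ begins with $1$, and (\ref{qkz}) continues $A_+$ meromorphically.
\end{proof}

\begin{theorem}
\label{weight}Suppose $V$ is admissible, $0<q<q_V$, and $f,g\in\cP_V$ are symmetric. Then $(\cN B_-f,B_-g)$ is a $W$-invariant function on $\mathbb T$, and
\[
\langle f,g\rangle=W(t)\int_{2\pi\cA}(\cN B_-f,\,B_-g)\,\mathrm dm.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{conv} all the quantities involved are real-analytic in $q$ on $[0,q_V)$. So it suffices to compare Taylor series at $q=0$. Each Taylor coefficient of $K$ is a rational function of $z_1,\ldots,z_n$.

Put $\mathbf c=\prod_{\alpha>0}c_\alpha(e^\alpha)$ and $\Theta=(\cN B_-f,B_-g)$. Iterating (\ref{symf}) along a reduced word for $w_0$ gives $B_{w_0}g=\mathbf c^{-1}\tilde g$, and likewise for $f$. By (\ref{BA}) we get $A_+^\ast\tilde g=\mathbf cB_-g$, so that
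\[
(Kf,\tilde g)=(\cN B_-f,A_+^\ast\tilde g)=\overline{\mathbf c}\,\Theta\quad\text{on }\mathbb T.
\]
The Taylor coefficients of $Kf=\mathbf c^{-1}A_+\cN A_+^\ast\tilde f$ have only the denominators $1-t_\alpha e^\alpha$ with $\alpha>0$. Since $t_\alpha<1$, their formal expansions are their Fourier series. Theorem \ref{nonsym} therefore gives
\begin{equation}
\langle f,g\rangle=\int_{\mathbb T}\Theta\prod_{\alpha>0}\frac{1-t_\alpha e^{-\alpha}}{1-e^{-\alpha}}\,\mathrm dm.
\label{half}
\end{equation}

Fix $j\geq1$ and write $z=z_j$. Lemma \ref{exch} gives $s_jK=r_j(z)Kr_j(z^{-1})^{-1}$ for the rational Taylor coefficients. Together with (\ref{symf}) this yields
\[
s_j(Kf)=c_j(z^{-1})^{-1}r_j(z)Kf,\qquad s_j\tilde g=c_j(z^{-1})\,r_j(z^{-1})^{-1}\tilde g.
\]
The second formula comes from (\ref{symf}) for the simple root $-w_0\alpha_j$. On $\mathbb T$ the adjoint of $r_j(z)$ is $r_j(z^{-1})$. Hence $s_j$ multiplies $(Kf,\tilde g)$ by $c_j(z)/c_j(z^{-1})$. It multiplies $\overline{\mathbf c}$ by the same factor, so $\Theta$ is invariant. Now average (\ref{half}) over $W$ and use (\ref{poin}).
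\end{proof}

\section{\label{wave}Symmetric wavefunctions}

Let $p$ be a $W$-invariant Laurent polynomial in $Y$. When $V$ is trivial, $p(Y)$ acts on symmetric polynomials by Macdonald's difference operator $D_p$. This is a combination of the $[\eta]$ with scalar rational coefficients, where $[\eta]$ acts on functions by the shift $\theta\mapsto\theta+\mathrm i\eta\log q$. The commuting Ruijsenaars Hamiltonians are
\[
\mathcal H_p=\psi_0D_p\psi_0^{-1},\qquad
\psi_0=e^{-\rho}\prod_{\alpha>0}\frac{(e^\alpha;q)_\infty}{(t_\alpha e^\alpha;q)_\infty}.
\]
They act componentwise on $V$-valued meromorphic functions. Let $e^{-\Lambda}$ be the operator function equal to $e^{-\lambda}$ on $V_\lambda$. Define the \textit{matrix base state} and the \textit{wavefunctions} by
\[
L:=\cN^{1/2}e^{-\Lambda}B_-,\qquad \psi_{\mu,v}:=LP_{\mu,v}.
\]
For the trivial module $e^{-\Lambda}B_-=\psi_0$.

\begin{theorem}
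\label{waves}Suppose $V$ is admissible and $0<q<q_V$. For each label $(\mu,v)$, with $\xi=\lambda+\mu$, the wavefunction satisfies $\mathcal H_p\psi_{\mu,v}=p(q^\xi)\psi_{\mu,v}$ for all $p$. The density $|\psi_{\mu,v}|^2$ is a $W$-invariant function on $\mathbb T$, and
\[
\int_{2\pi\cA}|\psi_{\mu,v}|^2\,\mathrm dm
=(\cN v,v)\prod_{\alpha>0}\frac{(q^{\xi_\alpha};q)_\infty(q^{\xi_\alpha+1};q)_\infty}{(t_\alpha q^{\xi_\alpha};q)_\infty(t_\alpha^{-1}q^{\xi_\alpha+1};q)_\infty}.
\]
The wavefunctions form an orthogonal basis of $L^2(2\pi\cA,\mathrm dm;V)$.
\end{theorem}

\begin{proof}
For $w\in\widetilde W$ let $\sigma_w$ be the product of the operators $r_j(z_j)s_j$ and $T_\pi\pi$ along a reduced word. Then $\sigma_w=B_w^{-1}T_{w^{-1}}^{-1}w$. Put $\mathbf c_w=\prod_{\beta\in I(w)}c_\beta(e^\beta)$ and $\nabla(w)=\mathbf c_w^{-1}\sigma_w$. Since $\nabla(s_j)^2=1$, this is an action of $\widetilde W$ on $V$-valued meromorphic functions. It has the same commutation rules with scalar functions as the ordinary action.

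On $\cP_V$ the element $T_j$ acts as $b_j(z_j)+c_j(z_j)\nabla(s_j)$, and $T_\pi$ acts as $\nabla(\pi)$. By (\ref{symf}) the symmetric polynomials are those fixed by $\nabla(W)$. These formulas do not depend on $V$. So $p(Y)$ acts on symmetric polynomials as $D_p$ with each $[\eta]$ replaced by $\nabla([\eta])$.

Let $w=[-\eta]$ with $\eta$ dominant. By (\ref{cocycle}), $B_-=Y^{-\eta}(wB_-)Y^\eta B_w$. As operators this gives $B_-\circ\sigma_w=Y^{-\eta}w\circ B_-$, and hence $L\circ\sigma_w=w\circ L$. For the trivial module it reads $\psi_0\mathbf c_ww=w\circ\psi_0$. Therefore $\psi_0^{-1}L$ conjugates $\nabla(w)$ into $w$. These $w$ generate the translations, so
\[
\mathcal H_p(Lf)=L\,(p(Y)\cdot f)
\]
for symmetric $f$. The weights of $P_{\mu,v}$ lie in $W\xi$, and the eigenvalue equation follows.

For real $\theta$ we have $(Lf,Lg)=(\cN B_-f,B_-g)$. So invariance and orthogonality follow from Theorem \ref{weight} and Proposition \ref{Pmu}. So does the norm formula, because
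\[
(\cN_{[\mu]}v,v)=(\cN v,v)\prod_{\alpha>0}\prod_{m\geq1}u_\alpha(q^{m+\xi_\alpha})^{-1}.
\]

For completeness, note that for any $g\in\cP_V$ the function
\[
f=\prod_{\alpha\in R}(1-t_\alpha e^\alpha)\sum_{w\in W}\nabla(w)g
\]
is a symmetric polynomial. Choose $g$ with a prescribed value at a point of $2\pi\cA$ and vanishing at the other points of its $W$-orbit. In this way we get finitely many symmetric $f_i$ whose values span $V$ at one point, hence almost everywhere. The values of the $Lf_i$ then also span $V$ almost everywhere.

Suppose $\psi\in L^2$ is orthogonal to all the wavefunctions. Symmetric polynomials are stable under multiplication by $\mathbb C[P]^W$, so each integrable function $(\psi,Lf_i)$ is orthogonal to $\mathbb C[P]^W$. By the Stone--Weierstrass theorem this algebra is dense in the continuous functions on the closed alcove. Hence each $(\psi,Lf_i)$ vanishes almost everywhere, and $\psi=0$.
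\end{proof}

\medskip
Theorem \ref{main} holds in every $H$-module. The analytic Theorems \ref{weight} and \ref{waves} are asserted only in the range (\ref{range}).

\subsection{The weight for the Jack polynomials}

We now determine the weight at $q=1$ by a direct argument, in the notation of \cite{D17b}. Let $\tau$ be an irreducible representation of $\mathcal S_N$ of dimension at least two, and let $|\kappa|<1/h_\tau$. Matrices refer to the orthonormal basis indexed by the reverse standard tableaux $T$, and $T$ also denotes the unit basis vector. The content of the entry $i$ is $c(i,T)$, and $\gamma$ is the mean content. We use the following results from \cite{D17a} and \cite[Secs.~3, 4, 6]{D17b}.

\begin{enumerate}
\item The torus form is $\int_{\mathbb T^N}f^\ast K_0\,g\,\mathrm dm$, where $K_0$ is integrable and $K_0(xw)=\tau(w)^{-1}K_0(x)\tau(w)$. On each component of the set $\mathbb T^N_{reg}$ of points with distinct coordinates, $K_0=L^\ast L$ for an invertible solution $L$ of
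\begin{equation}
\partial_iL=\kappa L\Bigl\{\sum_{j\neq i}\frac{\tau(i,j)}{x_i-x_j}-\frac{\gamma}{x_i}\Bigr\}.
\label{kz}
\end{equation}

\item Let $s=(N-1,N)$ and $z=(x_N-x_{N-1})/2$. Near a generic point of the wall $z=0$ one can take $L=z^{\kappa\tau(s)}U(x)$, where $U$ is holomorphic and $U(xs)=\tau(s)U(x)\tau(s)$.

\item The nonsymmetric Jack polynomials $\zeta_{\alpha,T}$ form an orthogonal basis. They are triangular for the order $\vartriangleleft$, which compares the decreasing rearrangements of two exponents of equal degree by dominance and, when these agree, the exponents themselves. Their coefficients and norms are rational in $\kappa$ with no poles in the interval. For a partition $\lambda$ the leading term is $x^\lambda T$ and
\[
\|\zeta_{\lambda,T}\|^2=\prod_{i<j}\prod_{m=1}^{\lambda_i-\lambda_j}\Bigl(1-\frac{\kappa^2}{(m+\kappa(c(i,T)-c(j,T)))^2}\Bigr).
\]
\end{enumerate}

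Put $y_i=x_{i+1}/x_i$. The integrable system (\ref{kz}) has a regular singular point at $y=0$, with exponents $\kappa(c(i,T)-\gamma)$. It is nonresonant, because $|\kappa(c(i,T)-c(i,T'))|<1$. By the method of Frobenius it has a unique solution
\[
L_\infty(x)=\operatorname{diag}_T\Bigl(\prod_ix_i^{\kappa(c(i,T)-\gamma)}\Bigr)\,G(y)
\]
with $G$ holomorphic in the unit polydisc and $G(0)=I$. This holds also for complex $\kappa$ with $|\kappa|<1/h_\tau$. The function $G$ continues analytically to the points of $\mathbb T^N_{reg}$. Define
\[
\phi(k):=\frac{\Gamma(1+\kappa k)^2}{\Gamma(1+\kappa(k+1))\,\Gamma(1+\kappa(k-1))},\qquad
\cN_0:=\operatorname{diag}_T\Bigl(\prod_{i<j}\phi\bigl(c(i,T)-c(j,T)\bigr)\Bigr).
\]

\begin{theorem}
\label{jack}Suppose $-1/h_\tau<\kappa<1/h_\tau$. Then $K_0=G^\ast\cN_0G$ on $\mathbb T^N_{reg}$.
\end{theorem}

\begin{proof}
The case $\kappa=0$ is trivial, so let $\kappa\neq0$. By facts 1 and 2, $K_0=U^\ast|z|^{2\kappa\tau(s)}U$ on both sides of the wall $z=0$. Two solutions with $L^\ast L=K_0$ differ by a constant unitary factor. So this equation persists when a solution is continued around the wall, and by symmetry around any wall.

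Continue such a solution through the universal cover of the region $|x_1|>\cdots>|x_N|>0$. It follows that $K_0=L_\infty^\ast ZL_\infty$ with a single constant matrix $Z>0$, on all components and for all branches of the powers of $x_i$. Hence $Z$ commutes with each matrix $\operatorname{diag}_T(e^{2\pi\mathrm i\kappa c(i,T)})$. These matrices separate the tableaux. So $Z$ is diagonal and $K_0=G^\ast ZG$.

Let $y$ correspond to $x\in\mathbb T^N_{reg}$. For $\frac12\leq r\leq1$ the system gives
\[
\Bigl\|\frac{\mathrm d}{\mathrm dr}G(ry)^{\pm1}\Bigr\|\leq C|\kappa|\,\|G(ry)^{\pm1}\|\sum_{i<j}\frac{1}{1-r+|x_i-x_j|}.
\]
Put $a(x)=\prod_{i<j}(x_i-x_j)$. By Gronwall's inequality
\begin{equation}
\|G(ry)^{\pm1}\|\leq C'|a(x)|^{-C|\kappa|}\qquad(0\leq r\leq1),
\label{gron}
\end{equation}
where $C$ is independent of $\kappa$, and $C'$ is locally uniform in complex $\kappa$.

First let $\kappa$ be so small that the right side of (\ref{gron}) lies in $L^4$. By fact 3, $\|\zeta_{\lambda,T}\|$ is the distance from $x^\lambda T$ to the span of the $x^\beta T'$ with $\beta\vartriangleleft\lambda$. Each quotient $x^{\beta-\lambda}$ is a nonconstant monomial in $y$. Every such monomial occurs once all the gaps $\lambda_i-\lambda_{i+1}$ are large. Let the gaps tend to infinity. Euler's product for the Gamma function gives
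\[
(\cN_0T,T)=\inf_F\int_{\mathbb T^N}|Z^{1/2}GF|^2\,\mathrm dm,
\]
where $F$ runs over the vector-valued polynomials in $y$ with $F(0)=T$.

By (\ref{gron}) the mean of $GF$ is $T$, so the infimum is at least $(ZT,T)$. For $r<1$ the function $G(ry)^{-1}T$ is a uniform limit of such polynomials $F$. By (\ref{gron}) again, $G(y)G(ry)^{-1}T\to T$ in $L^2$ as $r\to1$. So the infimum equals $(ZT,T)$, and $Z=\cN_0$.

For general $\kappa$ take an integer $M>C$ and polynomials $f,g$. The equation
\[
\int_{\mathbb T^N}(a^Mf)^\ast K_0\,(a^Mg)\,\mathrm dm=\int_{\mathbb T^N}(a^Mf)^\ast G^\ast\cN_0G\,(a^Mg)\,\mathrm dm
\]
holds for small $\kappa$. The left side is real-analytic on the whole interval by fact 3, and the right side is so by (\ref{gron}). Thus the equation holds throughout the interval. All Fourier coefficients of $|a|^{2M}(K_0-G^\ast\cN_0G)$ therefore vanish.
\end{proof}

\subsection{Example}

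Let $N=4$ and $\tau=(2,2)$. In \cite[Sec.~6.2]{D17b} Dunkl gives a hypergeometric solution $L_F$ of (\ref{kz}) and finds that in the fundamental chamber
\[
K_0=C(\kappa)\,L_F^\ast\begin{bmatrix}\phi(2)&0\\0&\phi(-2)\end{bmatrix}L_F
\]
with an undetermined constant $C(\kappa)>0$. The transpositions have trace zero and $\gamma=0$, so $\det G$ and $\det L_F$ are constant. Their leading terms show that both equal $1$.

The content vectors of the two tableaux are $(0,1,-1,0)$ and $(0,-1,1,0)$. Thus
\[
\cN_0=\phi(0)\,\phi(1)^2\phi(-1)^2\begin{bmatrix}\phi(2)&0\\0&\phi(-2)\end{bmatrix}.
\]
Take determinants in Theorem \ref{jack} and use $\Gamma(1+z)\Gamma(1-z)=\pi z/\sin\pi z$. For $|\kappa|<\frac13$ the normalizing constant is
\[
C(\kappa)=\phi(0)\,\phi(1)^2\phi(-1)^2=\frac{\pi\kappa\cos^2\pi\kappa}{\sin\pi\kappa}.
\]

\end{document}
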